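\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ta{\tilde\alpha}
\def\ep{\epsilon}
\title{Linearly stable thin-shell wormholes supported by ordinary matter in Einstein--Gauss--Bonnet gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Thin-shell wormholes with a compact hyperbolic throat are built from the exotic branch of the vacuum solution of Einstein--Gauss--Bonnet gravity, with a positive Gauss--Bonnet parameter and with neither charge nor cosmological constant. In every dimension $D\geq 7$ an open set of configurations is found in which the shell is a perfect fluid with subluminal sound speed satisfying the null, weak, dominant and strong energy conditions. These configurations are proved to be linearly stable under all tensor, vector and scalar perturbations, whereas earlier stability results for such wormholes were restricted to radial motions. It is also shown that the known five-dimensional spherical wormholes of ordinary matter on the same branch, with vanishing charge and cosmological constant, are unstable for any equation of state.
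\end{abstract}

\section{Introduction}

A Lorentzian wormhole is a spacetime in which two large regions communicate through a throat \cite{motho,book}. In general relativity a compact static throat flares out only if the matter threading it is exotic, that is, if it violates the energy conditions \cite{hovis}. The Gauss--Bonnet term removes this obstruction, and even vacuum shells can then support a throat \cite{garraffo}. Richarte and Simeone \cite{risi} found five-dimensional thin-shell wormholes of ordinary matter with a negative Gauss--Bonnet parameter $\alpha$ and a large charge. Simeone \cite{simeone} then showed that on the exotic branch of the Wiltshire solution the weak energy condition can be met with $\alpha>0$ and no charge. Later work includes third order Lovelock gravity \cite{mehdi}, pure Gauss--Bonnet gravity \cite{forghani}, massless charged configurations \cite{giribet}, and throats with acceptable radial tides \cite{eiroa}.

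Stability has been studied for charged shells \cite{maz,amirabi} and for pure tension shells with spherical, planar or hyperbolic symmetry \cite{kokubu}. The latter analysis deals with the normal branch and $\alpha>0$, where the energy density is always negative. However, as far as we know, all the existing results concern perturbations preserving the symmetry, which excite neither gravitational waves nor sound waves. There are reasons to expect trouble beyond this case. Perturbations which are odd under the exchange of the two sides see the throat as a wall with a fixed metric, and in general relativity the exterior of such a spherical wall is unstable \cite{andrade}. Besides, as happens for a brane of negative tension \cite{pilo}, the bending of the throat carries a kinetic energy of sign opposite to that of the bulk gravitons.

Here we show that ordinary matter is nevertheless compatible with complete linear stability. We keep the branch, the sign of $\alpha$, and the vanishing charge and cosmological constant of Ref.~\cite{simeone}, but we take $D\geq7$ and a compact hyperbolic throat. The bulk is chosen close to the appearance of a degenerate horizon, so that the shell is light and lies in a long, nearly $AdS_2$ region; such regions were used for a different wormhole construction in Ref.~\cite{mmp}. We linearize the junction conditions, couple them to the master equations of Takahashi and Soda \cite{ts}, and prove that all frequencies are real. We shall also see that a change of setting is unavoidable, because all the uncharged ordinary matter wormholes of Ref.~\cite{simeone} are unstable.

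\section{Junction conditions and bulk geometry}

We work in $D=n+2$ dimensions with the Lagrangian
\begin{equation}
\frac{1}{2\kappa^2}\left[R+\alpha\left(R^2-4R_{AB}R^{AB}+R_{ABCD}R^{ABCD}\right)\right],\qquad \alpha>0,
\end{equation}
and we write $\ta=(n-1)(n-2)\alpha$. Let a timelike shell have intrinsic curvature ${\cal R}^{ab}_{cd}$, and define the extrinsic curvature $K^a_b$ on each side with the normal pointing away from the shell. The generalized Darmois--Israel conditions \cite{davis,garraffo} for the surface energy-momentum tensor are
\begin{align}
\kappa^2S^a_b&=\Pi^a_b\big|_++\Pi^a_b\big|_-,\label{junc}\\
\Pi^a_b&=\delta^{ac}_{bd}K^d_c+\alpha\,\delta^{a\,c_1c_2c_3}_{b\,d_1d_2d_3}K^{d_1}_{c_1}\left({\cal R}^{d_2d_3}_{c_2c_3}-\frac23K^{d_2}_{c_2}K^{d_3}_{c_3}\right).\label{Pi}
\end{align}

Let $({\cal B},\bar g_{ij})$ be a compact connected $n$-manifold of constant curvature $k$. The exotic branch of the vacuum solution \cite{bd,wilt,cai} is
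\begin{gather}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2\bar g_{ij}dx^idx^j,\nonumber\\
f=k+\frac{r^2}{2\ta}(1+w),\qquad w=\sqrt{1+\frac{4\ta\mu}{r^{n+1}}}.\label{f}
\end{gather}
We take $\mu>0$. For $n=3$, $k=1$ and $\mu=2M/\pi$ this is the metric of Ref.~\cite{simeone}. Its perturbations are governed by the functions
\begin{equation}
T=r^{n-1}w,\qquad \nu=\frac{rT'}{T}=n-1-z,\qquad z=\frac{n+1}{2}\left(1-\frac1{w^2}\right),
\end{equation}
where a prime is a derivative with respect to $r$. Direct differentiation gives
\begin{equation}
rf'-2(f-k)=-\frac{(n+1)\mu}{T},\qquad r\nu'=z(n+1-2z),\qquad \frac{rT''}{T'}=\nu-1+\frac{r\nu'}{\nu}.\label{ids}
\end{equation}
The squared speed of short scalar-type gravitational waves along $\cal B$ will turn out to be
\begin{equation}
c_g^2(r)=\frac1n\left(2\nu-\frac{rT''}{T'}\right)=\frac{3(z-n/2)^2+n(n-4)/4}{n\nu}.\label{cg}
\end{equation}
Since $0<z<(n+1)/2$, for $n\geq5$ we have $1<\nu<n-1$, $T'>0$, $T''>0$, and $c_g^2$ is bounded below by a positive constant.

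The wormhole is obtained by joining two copies of the region $r\geq a$ along $r=a$. With $\tau$ the proper time on the shell, on each side $K^i_j=K\delta^i_j$ and $K^\tau_\tau=\beta K$. We shall use the throat values
\begin{equation}
K=\frac{\sqrt f}{a},\qquad \beta=\frac{af'}{2f},\qquad e=\frac{4\ta K^2}{w},\qquad h=(\beta-1)f+ke .
\end{equation}
In terms of them Eq.~(\ref{junc}) gives the energy density and the pressure:
\begin{equation}
\sigma=\frac{2nwK}{\kappa^2}\left(1-\frac e3\right),\qquad \sigma+p=-\frac a n\frac{d\sigma}{da}=-\frac{2wK}{\kappa^2}\,\frac hf.\label{sigma}
\end{equation}

\section{Wormhole construction and matter content}

Until Section \ref{five} we set $n\geq5$ and $k=-1$. Compact hyperbolic manifolds exist in every dimension \cite{borel}, and we denote by $\gamma_1>0$ the first nonzero eigenvalue of the Laplacian of $\cal B$. From Eq.~(\ref{f}),
\begin{equation}
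f'=\frac{r(1+w)}{4\ta w}\left[n+1-(n-3)w\right].
\end{equation}
Thus $f$ has a single minimum, at the radius $r_0$ where $w=(n+1)/(n-3)$. We use the minimum value $\ep=f(r_0)$ as a parameter in place of $\mu$:
\begin{equation}
r_0^2=(n-2)(n-3)(1+\ep)\,\alpha,\qquad \mu=\frac{2(1+\ep)}{n-3}\,r_0^{n-1}.\label{family}
\end{equation}
Then $(f+1)/(1+\ep)$ and $w$ are functions of $r/r_0$ alone. For $\ep>0$ there are no horizons, and the singularity $r=0$ is removed in the construction. At $r_0$ the functions $\nu$ and $c_g^2$ take the values
\begin{equation}
\nu_0=\frac{(n-1)(n-3)}{n+1},\qquad c_0^2=\frac{n^2-7n+16}{n(n+1)}<\frac{n-2}{n},
\end{equation}
and the derivative of the first of Eqs.~(\ref{ids}) gives $r_0^2f''(r_0)=2\nu_0(1+\ep)$.

We place the throat slightly inside the minimum, and we take for the shell a barotropic perfect fluid with $dp/d\sigma=c_s^2$ at equilibrium. The conditions imposed are
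\begin{equation}
a=r_0(1-s\ep),\qquad s_n\equiv\frac{3n-13}{(n-1)(n-3)}<s<1,\qquad 0<c_s^2<c_0^2.\label{window}
\end{equation}
Since $0<s_n\leq1/3$, the choice $s=1/2$ is allowed in every dimension. Our main result is the following.

\medskip
\noindent{\bf Theorem.} {\it Let $D\geq7$ and $\alpha>0$, let $\cal B$ be any compact connected hyperbolic $(D-2)$-manifold, and let $s$ and $c_s$ satisfy (\ref{window}). There is an $\ep_0>0$, depending only on $n$, $\gamma_1$, $s$ and $c_s$, such that for $0<\ep<\ep_0$:
\begin{itemize}
\item[(i)] The shell satisfies the null, weak, dominant and strong energy conditions.
\item[(ii)] In every tensor, vector or scalar harmonic on $\cal B$, each smooth linear perturbation of finite energy is, up to gauge, the sum of a time independent perturbation and a superposition of normal modes with real nonzero frequencies. In particular, it remains bounded in time.
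\end{itemize}
The bound $\ep_0$ is locally uniform in $s$ and $c_s$, so these wormholes fill an open set of the parameters $(\mu,a,c_s)$.}
\medskip

Part (i) is immediate. Expanding about $r_0$, we find at the throat
\begin{equation}
f=\ep+O(\ep^2),\quad \beta=-s\nu_0+O(\ep),\quad \nu=\nu_0+O(\ep),\quad \frac ef=n-1-\nu_0+O(\ep).\label{throat}
\end{equation}
Hence $e>0$ and $h<0$ are both $O(\ep)$. Equations (\ref{sigma}) then give $\sigma>0$ and
\begin{equation}
\frac p\sigma=-c_b^2+O(\ep),\qquad c_b^2\equiv\frac{(1-s)\nu_0}{n}.\label{cb}
\end{equation}
The condition $s_n<s<1$ is equivalent to $0<c_b^2<c_0^2$. For small $\ep$ we therefore have $\sigma>|p|$ and $(n-2)\sigma+np>0$. The first inequality gives the null, weak and dominant conditions. The second gives the strong one, both in its intrinsic form and in its $D$-dimensional form $(n-1)\sigma+np\geq0$.

For example, in $D=7$ we can take $\mu=36\alpha^2(1+\ep)^3$ and $a=\sqrt{6\alpha(1+\ep)}\,(1-\ep/2)$. Then $p/\sigma\to-2/15$ as $\ep\to0$, and any $0<c_s^2<1/5$ is allowed. In every dimension the Chaplygin gas $p\propto-1/\sigma$ is admissible, because it has $c_s^2=-p/\sigma$. The next two sections prove part (ii).

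\section{Linearized equations}

\subsection{General setting}

We expand in transverse traceless tensors $\mathbb T_{ij}$, transverse vectors $\mathbb V_i$ and scalars $Y$ on $\cal B$. The eigenvalues of $-\bar\nabla^2$ are called $\gamma_t$, $\gamma_v$ and $\gamma$. We have $\gamma_v\geq0$, while integrating the square of $\bar\nabla_l\mathbb T_{ij}-\bar\nabla_i\mathbb T_{lj}$ gives $\gamma_t\geq n$. The constant scalar harmonic is left for Section \ref{homog}. A compact hyperbolic manifold has no conformal Killing vectors, so in all the other harmonics the Regge--Wheeler and Zerilli gauges are completely fixed, and so are the coordinates induced on the shell.

For a time dependence $\exp(-i\omega t)$ we put $\Omega=a^2\omega^2/f(a)$. Our equations are polynomial in $\Omega$, and hold for any time dependence with $\Omega=-a^2\partial_\tau^2$. Some of them follow from an integration in time. These are exact for the time derivative of an arbitrary solution, so the integration only leaves aside time independent perturbations, such as steady vortical flows of the fluid.

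In the bulk each harmonic is described by one master variable $u$. The master equations of Ref.~\cite{ts} (Eqs.~(4.5), (5.5) and (6.15) there) hold for any $k$ and are insensitive to the overall sign of $T$. They can be written as
\begin{equation}
(Wfu')'+\frac Wf\,(\omega^2-V)\,u=0,\label{master}
\end{equation}
where, for tensors, vectors and scalars respectively,
\begin{align}
W&=r^2T', & V&=\frac{\gamma_t+2k}{n-2}\,\frac{fT''}{rT'},\label{Vt}\\
W&=\frac1{r^2T'}, & V&=\left(\frac{\gamma_v}{n-1}-k\right)\frac{fT'}{rT},\label{Vv}\\
W&=\frac{r^2T'}{(AT)^2}, & V&=\frac{\gamma f}{r^2}\left[c_g^2+\frac{2\nu}{n}\left(\frac{2m}{A}-1\right)\right].\label{Vs}
\end{align}
Here
\begin{equation}
m=\gamma-nk,\qquad A=2\gamma+n(rf'-2f)=2m-\frac{n(n+1)\mu}{T}.\label{A}
\end{equation}
The function $A$ increases with $r$, and $A(a)=2\gamma+O(\ep)$. For small $\ep$, then, $0<A<2m$ for all $r\geq a$ and all $\gamma\geq\gamma_1$.

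The background is symmetric under the exchange of the two sides, so a perturbation splits into an even and an odd part. The induced metric and $S^a_b$ are common to both sides. The odd part must therefore leave them unchanged, and it then satisfies Eq.~(\ref{junc}) identically. The even part obeys $2\,\delta\Pi^a_b=\kappa^2\delta S^a_b$.

To obtain $\delta\Pi^a_b$ we vary Eq.~(\ref{Pi}) and use the Gauss equation in the terms containing $\delta K^a_b$. In an orthonormal frame, for $a\neq b$,
\begin{equation}
\delta\Pi^a_b=-\Big(1+2\alpha\sum_{c,d}\hat R_{cd}\Big)\delta K^a_b-4\alpha\sum_{c,d}K^d_d\;\delta{\cal R}^{ac}_{bc}.
\end{equation}
The sums run over ordered pairs of different directions on the shell, both different from $a$ and $b$. The bulk sectional curvature $\hat R_{cd}$ equals $-f'/(2r)$ if one of the directions is $\tau$, and $(k-f)/r^2$ otherwise. Writing $\doteq$ for equality of the traceless parts and summing over the spatial index $l$, we obtain
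\begin{align}
\delta\Pi^i_j&\doteq\frac{w}{(n-1)K}\left[\nu K\,\delta K^i_j-e\,\delta{\cal R}^{i\tau}_{j\tau}-e\,\frac{\beta+n-3}{n-2}\,\delta{\cal R}^{il}_{jl}\right],\label{Pij}\\
\delta\Pi^\tau_i&=w\,\delta K^\tau_i-\frac{ew}{(n-1)K}\,\delta{\cal R}^{\tau l}_{il}.\label{Pti}
\end{align}
A perfect fluid has no anisotropic stress, so the bracket in Eq.~(\ref{Pij}) is a pure trace. In the boundary conditions below everything is evaluated at $r=a$.

\subsection{Tensor and vector perturbations}

For tensors $\delta g_{ij}=r^2u\,\mathbb T_{ij}$. The coefficients of $\mathbb T^i_j$ in $\delta K^i_j$, $\delta{\cal R}^{i\tau}_{j\tau}$ and $\delta{\cal R}^{il}_{jl}$ are $\sqrt f\,u'/2$, $\partial_\tau^2u/2$ and $(\gamma_t-2)u/(2a^2)$. Hence
\begin{equation}
\text{odd: }\ u=0,\qquad\quad \text{even: }\ \nu afu'=e\left[\frac{\beta+n-3}{n-2}(\gamma_t-2)-\Omega\right]u.\label{bct}
\end{equation}

For vectors $\delta g_{ti}=(fu'/T')\,\mathbb V_i$ and $\delta g_{ri}=(\partial_tu/(fT'))\,\mathbb V_i$. The coefficients of $\bar\nabla_{(i}\mathbb V_{j)}$ in the same three quantities are $-\partial_tu/(a^2T'\sqrt f)$, $-\partial_tu'/(a^2T')$ and zero. Hence
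\begin{equation}
\text{odd: }\ u'=0,\qquad\quad \text{even: }\ e\,a\,u'=\nu u.\label{bcv}
\end{equation}
Equation (\ref{Pti}) then determines the velocity of the fluid.

\subsection{Scalar perturbations}

In the Zerilli gauge $\delta g_{tt}=fH_0Y$, $\delta g_{tr}=H_1Y$, $\delta g_{rr}=HY/f$ and $\delta g_{ij}=r^2ZY\bar g_{ij}$. We write the master variable of Ref.~\cite{ts} as $\phi=u/T$. Equations (6.9)--(6.14) of that work then read
\begin{gather}
fH_1=r\,\partial_t(\phi+Z),\qquad H=r\left(\frac{u'}T+Z'\right),\qquad nrfu'=-\gamma u-\frac12ATZ,\label{rec1}\\
AH_0=2m\nu Z+\frac{nr^2}{T}\left(f'u'+\frac{2\omega^2u}{f}\right).\label{rec2}
\end{gather}
Let the shell lie at $r=a+\xi Y$. Its metric is $-(1+2\Phi Y)d\tau^2+a^2(1+2\Psi Y)\bar g_{ij}dx^idx^j$, with
\begin{equation}
\Phi=-\frac{H_0}2+\beta\,\frac\xi a,\qquad \Psi=\frac Z2+\frac\xi a .
\end{equation}
The displacement drops out of $X\equiv\Phi-\beta\Psi=-(H_0+\beta Z)/2$. Eliminating $u'$ between Eqs.~(\ref{rec1}) and (\ref{rec2}), we find
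\begin{equation}
AX=-m\nu Z+(\gamma\beta-n\Omega)\,\phi.\label{X}
\end{equation}

For odd perturbations $\Phi=\Psi=0$. This fixes $\xi$ and requires $X=0$, that is,
\begin{equation}
nafu'=B_*(\Omega-\Omega_b)\,u,\qquad B_*=\frac{nA}{2m\nu},\qquad \Omega_b=\frac\gamma n\left(\beta+\frac{2m\nu}A\right).\label{bco}
\end{equation}

For even perturbations we need the following components, where a semicolon is the covariant derivative on the spatial sections of the shell:
\begin{gather*}
\delta K^i_j\doteq-\frac{\xi}{\sqrt f}\,Y_{;ij},\qquad \delta{\cal R}^{i\tau}_{j\tau}\doteq-\Phi\,Y_{;ij},\qquad \delta{\cal R}^{il}_{jl}\doteq-(n-2)\Psi\,Y_{;ij},\\
\delta K^\tau_i=\left(\frac{H_1}2+\frac{\partial_\tau\xi}{\sqrt f}\right)Y_{;i},\qquad \delta{\cal R}^{\tau l}_{il}=(n-1)\,\partial_\tau\Psi\,Y_{;i}.
\end{gather*}
We write the fluid velocity as $a^2\partial_\tau\eta\,Y_{;i}$. Energy conservation gives $\delta\sigma=(\sigma+p)(\gamma\eta-n\Psi)Y$. With $\theta=1-e$, Eqs.~(\ref{Pij}) and (\ref{Pti}) and the Euler equation become
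\begin{align}
\nu\left(\Psi-Z/2\right)&=e\left[\Phi+(\beta+n-3)\Psi\right],\label{j1}\\
h\eta&=-\phi/2-\theta\Psi,\label{j2}\\
(\Omega-c_s^2\gamma)\,\eta&=\Phi-nc_s^2\Psi.\label{j3}
\end{align}
To reduce this system we introduce
\begin{equation}
G=\nu-e(2\beta+n-3),\qquad E=\frac A2-em=\theta\gamma+nh .
\end{equation}
For small $\ep$, $\theta$, $G$ and $E$ are positive for all $\gamma\geq\gamma_1$. Equation (\ref{j1}) reads $\nu Z/2=G\Psi-eX$, and together with Eq.~(\ref{X}) it gives
\begin{equation}
X=\frac{(\gamma\beta-n\Omega)\phi-2mG\Psi}{2E},\qquad \nu Z=\frac{GA\Psi-e(\gamma\beta-n\Omega)\phi}{E}.\label{XZ}
\end{equation}
We now replace $\Psi$ by a sound amplitude $y$, defined by
\begin{equation}
T\Psi=-\frac{\gamma}{2E}\,u+\frac{\gamma hmG}{2\theta E^2}\,y .\label{y}
\end{equation}
When Eqs.~(\ref{j2}), (\ref{XZ}) and (\ref{y}) are inserted in Eq.~(\ref{j3}), the terms in $\Omega u$ cancel. The resulting equation, and the last of Eqs.~(\ref{rec1}), are
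\begin{equation}
(\Omega_s-\Omega)\,y=u,\qquad nafu'=(B_0-B_1\Omega)\,u+B_2\,y,\label{bce}
\end{equation}
with the coefficients
\begin{gather}
\Omega_s=c_s^2\gamma+\frac h\theta\left(\frac{mG}E-\beta+nc_s^2\right),\qquad
B_0=\gamma\left(\frac{GA^2}{4\nu E^2}+\frac{e\beta A}{2\nu E}-1\right),\nonumber\\
B_1=\frac{neA}{2\nu E}>0,\qquad B_2=-\frac{\gamma hmG^2A^2}{4\nu\theta E^3}>0.\label{B}
\end{gather}
No expansion in $\ep$ has been made in Eqs.~(\ref{bco}) and (\ref{bce}). All the scalar perturbations of the metric and of the fluid are determined by $u$ and $y$.

\section{Stability analysis}

\subsection{The criterion}

In terms of $x=\int_r^\infty dr/f$, infinity is at $x=0$. There the three potentials $V$ are bounded, and the weights $W$ behave as $x^{-n}$, $x^n$ and $x^{n-2}$. Finite energy means that $\int W(u_x^2+u^2)\,dx$ is finite, for $u$ and for its time derivative. For $n\geq5$ only one of the two solutions of Eq.~(\ref{master}) is square integrable with weight $W$ near $x=0$, so no further boundary condition has to be chosen. The finite energy space is compactly embedded in $L^2(W\,dx)$. For tensors this follows from Hardy's inequality. For vectors and scalars it is Rellich's theorem for radial functions in a ball of dimension $n+1$ or $n-1$.

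Each of our boundary value problems is the stationarity condition of a quadratic form $Q_\Omega={\cal V}-\Omega\,{\cal T}$ on this space, enlarged by $y$ in the even scalar case. The kinetic form $\cal T$ is compact and nondegenerate, but it need not be positive.

Suppose that for some real $\lambda$ the form $Q_\lambda$ is coercive, that is, bounded below by a positive multiple of the squared norm. We can then use $Q_\lambda$ as the scalar product and apply the spectral theorem to the compact symmetric operator representing $\cal T$. This gives a complete orthogonal set of normal modes with real $\Omega_j$ and $|\Omega_j|\to\infty$. The coefficient of each mode in a solution obeys $a^2\partial_\tau^2c_j=-\Omega_jc_j$. If in addition all $\Omega_j>0$, every solution is bounded in the energy norm, and so is its time integral. Thus in each sector it is enough to find such a $\lambda$ and to exclude modes with $\Omega\leq0$.

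\subsection{Tensor, vector and homogeneous perturbations}\label{homog}

For tensors and vectors we multiply Eq.~(\ref{master}) by $u$ and integrate, which gives
\begin{equation}
Q_\Omega=\int_a^\infty W\left[fu'^2+\frac{V-\omega^2}{f}\,u^2\right]dr+Wfu'u\big|_a ,
\end{equation}
with the last term taken from Eq.~(\ref{bct}) or (\ref{bcv}). The potentials (\ref{Vt}) and (\ref{Vv}) have positive lower bounds. Also $e>0$ and $\gamma_t>2$, while $\beta+n-3>0$ for small $\ep$ because $s\nu_0<\nu_0<n-3$. Hence $\cal V$ is coercive and $\cal T$ is positive, so all $\Omega_j$ are positive.

For the constant scalar harmonic, Birkhoff's theorem \cite{zegers} leaves only constant shifts of $\mu$ on the two sides and a motion $a(\tau)$ of the throat. Denoting $d/d\tau$ by a dot, for a moving throat Eq.~(\ref{junc}) gives
\begin{equation}
\sigma(a,\dot a^2)=-\frac{2n\sqrt{f+\dot a^2}}{\kappa^2a}\left[1+\frac{2\ta}{3a^2}\left(3k+2\dot a^2-f\right)\right],\qquad p=-\sigma-\frac an\left(\sigma_1+2\sigma_2\,\ddot a\right),
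\end{equation}
where the subscripts denote derivatives with respect to the first and the second argument. At equilibrium $\sigma_1=O(\sqrt\ep)$, and
\begin{equation}
\sigma_2=\frac{nw\theta}{\kappa^2a\sqrt f},\qquad \sigma_{11}=\frac{nwf''}{\kappa^2a\sqrt f}+O(\sqrt\ep).
\end{equation}
The relation $\delta p=c_s^2\,\delta\sigma$ therefore becomes
\begin{equation}
r_0^2\,\delta\ddot a+\left[\nu_0+O(\ep)\right]\delta a=\text{constant},
\end{equation}
the constant being due to the shifts of $\mu$. The throat oscillates about a fixed radius.

\subsection{Uniform estimates for scalar perturbations}

The scalar sector is the delicate one, because its kinetic forms are indefinite and one value of $\ep$ must serve for infinitely many harmonics. From now on all constants and all $O(\cdot)$ symbols are independent of $\ep$ and of $\gamma\geq\gamma_1$. They are also locally uniform in $s$ and $c_s$. We fix a number $c$ and define $\lambda$ by
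\begin{equation}
\max(c_b^2,c_s^2)<c^2<c_0^2,\qquad \lambda=c^2\gamma+\nu_0 .
\end{equation}
With $U(r)=a^2V(r)/f(a)$, we introduce the bulk form
\begin{equation}
I_\Omega[u]=\frac{na}{W(a)}\int_a^\infty W\left[fu'^2+\frac{f(a)}{a^2f}\,(U-\Omega)\,u^2\right]dr .
\end{equation}
It equals $-nafu'u|_a$ on a finite energy solution of Eq.~(\ref{master}). We claim that for small $\ep$ there are positive constants $C_1$, $C_2$, $C_3$ such that
\begin{align}
U(r)&\geq\lambda+C_1\gamma &&\text{for all } r\geq a,\label{e1}\\
I_\lambda[u]&\geq C_2\sqrt\ep\;u(a)^2 &&\text{for all } u,\label{e2}\\
I_0[u_*]&\leq C_3\,\gamma\sqrt\ep &&\text{for some $u_*$ with } u_*(a)=1.\label{e3}
\end{align}

To prove (\ref{e1}), note that $U/\gamma$ is the bracket in Eq.~(\ref{Vs}) multiplied by $a^2f(r)/(r^2f(a))$. Consider first $a\leq r\leq(1+d)r_0$ with $d$ small. Since $f\geq\ep$, the multiplying factor is at least $1-O(d+\ep)$. Since $A=2\gamma+O(d+\ep)$ and $m=\gamma+n$, the bracket equals $c_0^2+2\nu_0/\gamma+O(d+\ep)$. As $c^2<c_0^2$, inequality (\ref{e1}) holds on this interval for a sufficiently small fixed $d$. For $r\geq(1+d)r_0$, both $r_0^2f/r^2$ and the bracket have positive lower bounds independent of $\ep$, the latter because $A<2m$. There $U/\gamma$ exceeds a constant times $1/\ep$, while $\lambda/\gamma$ is bounded. This proves (\ref{e1}), and with it the coercivity of $I_\lambda$.

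For the other two claims consider the interval $J=[a,a+L]$ with $L=r_0\sqrt\ep$. On it $f/\ep$ lies between positive constants, and $U=O(\gamma)$. The ratio $W/W(a)$ also lies between positive constants, since $rW'/W=2+rT''/T'-4m\nu/A$ is bounded. By (\ref{e1}), $I_\lambda[u]$ is at least a constant times
\[
\int_J\left(\ep\,r_0\,u'^2+\frac{\gamma_1}{r_0}\,u^2\right)dr .
\]
The elementary inequality $u(a)^2\leq\int_J(2u^2/L+2Lu'^2)\,dr$ then gives (\ref{e2}). For (\ref{e3}) we take $u_*=1-(r-a)/L$ on $J$ and $u_*=0$ beyond it. The two terms of $I_0[u_*]$ are $O(\sqrt\ep)$ and $O(\gamma\sqrt\ep)$.

\subsection{Odd scalar perturbations}

The form associated to Eq.~(\ref{bco}) is
\begin{equation}
Q_\Omega=I_\Omega[u]+B_*(\Omega-\Omega_b)\,u(a)^2 .
\end{equation}
Its boundary term gives a negative contribution to $\cal T$, which is the bending mode mentioned in the Introduction. From Eqs.~(\ref{throat}) and (\ref{cb}),
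\begin{equation}
\Omega_b=c_b^2\gamma+\nu_0+O(\ep\gamma)<\lambda ,
\end{equation}
so $Q_\lambda$ is coercive and the spectrum is real. Next, $\beta<0$ and $A<2m$ imply
\begin{equation}
B_*\Omega_b=\gamma\left(1+\frac{A\beta}{2m\nu}\right)\geq\gamma\left[1-s+O(\ep)\right].
\end{equation}
Because $s<1$, estimate (\ref{e3}) shows that $Q_0[u_*]<0$ for small $\ep$.

Suppose that a mode $u$ had $\Omega\leq0$. The form $I_\Omega$ would be positive definite and $Q_\Omega[u]=0$, so $u(a)\neq0$. As a solution of Eq.~(\ref{master}), $u$ would minimize $I_\Omega$ among the functions with the same value at $a$. Hence $Q_\Omega$ would be nonnegative on all functions. But $Q_0$ is a convex combination of $Q_\Omega$ and $Q_\lambda$, and this contradicts $Q_0[u_*]<0$. Thus all $\Omega_j$ are positive.

\subsection{Even scalar perturbations}

Equations (\ref{master}) and (\ref{bce}) are the stationarity conditions of
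\begin{equation}
Q_\Omega=I_\Omega[u]+(B_0-B_1\Omega)\,u(a)^2+2B_2\,u(a)\,y+B_2(\Omega-\Omega_s)\,y^2 .
\end{equation}
Since $h=O(\ep)$, Eqs.~(\ref{B}) give $\Omega_s=c_s^2\gamma+O(\ep)$ and $B_2=O(\ep\gamma)$. Therefore
\begin{equation}
0<\Omega_s<\lambda,\qquad \frac{B_2}{\lambda-\Omega_s}=O(\ep).
\end{equation}
Using $A/(2E)=1/\theta+O(\ep/\gamma)$ we also obtain
\begin{equation}
B_0-B_1\lambda=\frac{e\gamma}{\nu\theta^2}\Big[\nu(2-e)-(2\beta+n-3)+\theta(\beta-nc^2)\Big]+O(\ep).\label{rad}
\end{equation}
The first term is unbounded as $\gamma\to\infty$, so its sign matters. As $\ep\to0$ the bracket tends to
\begin{equation}
(2+s)\nu_0-(n-3)-nc^2>(2+s_n)\nu_0-(n-3)-nc_0^2=\frac{4(n-5)}{n+1}\geq0 .
\end{equation}
Hence the first term of Eq.~(\ref{rad}) is positive for small $\ep$, and there is a constant $C_4$ with
\begin{equation}
B_0-B_1\lambda-\frac{B_2}{\lambda-\Omega_s}\geq-C_4\,\ep .
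\end{equation}
This possible negative contribution is of order $\ep$, while the bulk bound (\ref{e2}) is of order $\sqrt\ep$. Completing the square in $y$ and taking $C_4\sqrt\ep\leq C_2/2$, we arrive at
\begin{equation}
Q_\lambda\geq\frac12I_\lambda[u]+B_2(\lambda-\Omega_s)\left(y+\frac{u(a)}{\lambda-\Omega_s}\right)^2 .
\end{equation}
Thus $Q_\lambda$ is coercive and the spectrum is real.

Finally, suppose that a mode had $\Omega\leq\Omega_s$. Using $u(a)=(\Omega_s-\Omega)y$, $B_1>0$ and $\Omega<\lambda$, we would get
\begin{align}
0=Q_\Omega&=I_\Omega[u]+(B_0-B_1\Omega)\,u(a)^2+B_2(\Omega_s-\Omega)\,y^2\nonumber\\
&\geq I_\lambda[u]+(B_0-B_1\lambda)\,u(a)^2\geq\frac12I_\lambda[u].
\end{align}
This forces $u=0$, and then $y=0$ by the second of Eqs.~(\ref{bce}). Therefore all $\Omega_j>\Omega_s>0$. We have imposed finitely many smallness conditions on $\ep$, none of them depending on the harmonic, so the theorem is proved.

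\section{The spherical case}\label{five}

Let us return to the setting of Ref.~\cite{simeone}, with $n=3$, $k=1$ and no charge. By Eq.~(\ref{sigma}), $\sigma\geq0$ is equivalent to
\begin{equation}
w(a)\geq2+\frac{4\ta}{a^2}.
\end{equation}
This implies $\mu>0$ and $z(a)>3/2$. For $n=3$ we still have $T'>0$, but Eq.~(\ref{cg}) reduces to $c_g^2=1-z$. Thus $c_g^2<-1/2$ near the throat of every ordinary matter configuration. A negative $c_g^2$ is the known cause of the scalar instability of small five-dimensional Gauss--Bonnet black holes \cite{gleiser,ts2}. We now check that the shell cannot cure it.

Take $\gamma=\ell(\ell+2)$ large. Then $A>0$ for $r\geq a$, and near the throat $V/\gamma$ and $W/W(a)$ converge uniformly to $fc_g^2/r^2<0$ and to a positive function. Consider Eq.~(\ref{master}) with finite energy and the auxiliary condition $u(a)=0$. We apply the min-max principle to two fixed test functions with disjoint supports near the throat. It follows that the two lowest eigenvalues $\omega^2$ lie below $-C\gamma$, with $C>0$ independent of $\ell$.

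Between these eigenvalues, the ratio $u'(a)/u(a)$ for the finite energy solution runs continuously from $-\infty$ to $+\infty$. The value required by Eq.~(\ref{bco}) stays bounded there. Hence that equation has a root with $\omega^2<-C\gamma$. The corresponding odd mode perturbs neither the induced metric nor the matter, so it solves the junction conditions for any equation of state. All these wormholes are therefore unstable, with growth rates increasing at least in proportion to $\ell$. On the normal branch $\alpha>0$ gives $\sigma<0$ \cite{kokubu}. Thus in five dimensions, with $\alpha>0$ and without charge or cosmological constant, no mirror symmetric spherical thin-shell wormhole of ordinary matter is stable.

The role of the hyperbolic throat can be seen in any dimension. For large $\gamma$ the bending frequency in Eq.~(\ref{bco}) is given by $\omega^2\simeq\gamma F(a)$, where $F=(rf'/2+\nu f)/(nr^2)$. The bulk potential is $V\simeq\gamma S$, where $S=fc_g^2/r^2$. Equations (\ref{ids}) imply the identity
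\begin{equation}
\left(\frac FT\right)'=\left(S+\frac{k}{nr^2}\right)\left(\frac1T\right)' .
\end{equation}
Integrating from $a$ to infinity shows that $F(a)$ is an average of $S+k/(nr^2)$ with a positive weight. The bending mode can then lie below the whole bulk potential, as our proof requires, only if $k<0$.

\section{Summary}

We have obtained thin-shell wormholes in Einstein--Gauss--Bonnet gravity which are supported by a fluid satisfying the four usual energy conditions and are linearly stable in every harmonic. They exist for all $D\geq7$, all $\alpha>0$ and any compact hyperbolic throat, without charge or cosmological constant. The bending and sound modes of the shell have kinetic energies of sign opposite to that of the gravitons. Near extremality their frequencies can be kept below those of the bulk waves, uniformly in the harmonic, and this prevents the resonances which would give an instability. The five-dimensional spherical wormholes of Ref.~\cite{simeone} are instead all unstable.

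The result is classical and linear. The gravitons of the exotic branch have a negative kinetic energy \cite{bd}, and we make no claim about nonlinear or quantum stability. As in Ref.~\cite{simeone}, the two ends are locally anti-de Sitter rather than flat, and the curvature is set by $\alpha$. Whether stable hyperbolic throats of ordinary matter exist for $D=5$ or $6$, or spherical ones for $D\geq6$, is not decided here.

\end{document}
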